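\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{keylem}{Key Lemma}

\newcommand{\Gn}{\widetilde G_n}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Sharp lower bounds for colouring random lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a large random lift of a graph with fractional chromatic number $f$ almost surely has fractional chromatic number, and hence chromatic number, at least $f/(2\ln f+4)$. This removes a logarithmic factor from a 2002 theorem of Amit, Linial and Matou\v{s}ek, and it settles the fractional form of their conjecture that random lifts of a $k$-chromatic graph need $\Omega(k/\log k)$ colours. We also prove the conjecture itself, in the form $(\frac12-o(1))k/\ln k$, for base graphs of maximum degree $k^{O(1)}$ and for base graphs with $\exp(o(\ln^2k/\ln\ln k))$ vertices. Complete graphs show that the leading constant is optimal in all three results. We do not settle the conjecture for arbitrary base graphs.
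\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple. An \emph{$n$-lift} of a graph $G$ is obtained by replacing each vertex $v$ by a set of $n$ vertices, the \emph{fibre} over $v$, and each edge $uv$ by a perfect matching between the fibres over $u$ and $v$. When these matchings are chosen uniformly and independently, we obtain the \emph{random lift} $\Gn$ of Amit and Linial~\cite{AL}. A property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$, while the \emph{base graph} $G$ stays fixed.

The \emph{fractional chromatic number} $\chi_f(G)$ is, by linear programming duality, the largest total weight of a nonnegative vertex weighting in which every independent set has weight at most $1$. Thus $\chi_f(G)\le\chi(G)$. Every colouring of $G$ can be copied to the fibres, so passing to a lift increases neither parameter. The question is how far they typically drop.

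Amit, Linial and Matou\v{s}ek~\cite{ALM} proved that, for an absolute constant $c>0$ and every graph $G$ with an edge, a.a.s.
\begin{equation}\label{eq:ALM}
\chi(\Gn)\ge c\sqrt{\frac{\chi(G)}{\ln\chi(G)}}
\qquad\text{and}\qquad
\chi(\Gn)\ge c\,\frac{\chi_f(G)}{\ln^2\chi_f(G)}.
\end{equation}
They showed that complete graphs lose a logarithmic factor, and conjectured that no graph loses more, that is, that a.a.s.\ $\chi(\Gn)=\Omega(\chi(G)/\ln\chi(G))$. We know of no published improvement of~\eqref{eq:ALM} for general base graphs. Our main result proves the fractional form of the conjecture.

\begin{theorem}\label{thm:frac}
For every graph $G$, a.a.s.
\[
\chi(\Gn)\ge\chi_f(\Gn)\ge\frac{\chi_f(G)}{2\ln\chi_f(G)+4}.
\]
\end{theorem}

The constant $2$ cannot be lowered. Indeed, Nir and P\'erez-Gim\'enez~\cite{NP} proved that for fixed $d\ge3$, a random lift of $K_{d+1}$ a.a.s.\ has chromatic number $t$ or $t+1$, where $t$ is the least integer with $d<2t\ln t$. This is $(\frac12+o(1))d/\ln d$. So among graphs with a given large fractional chromatic number, complete graphs asymptotically have the lifts that are easiest to colour. The proof gives a similar statement for the independence number $\alpha$.

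\begin{corollary}\label{cor:indep}
Let $r\ge2$. If $\alpha(G)\le|V(G)|/r$, then a.a.s.
\[
\alpha(\Gn)\le\frac{2\ln r+4}{r}\,|V(\Gn)|.
\]
\end{corollary}

For the ordinary chromatic number, one can combine Theorem~\ref{thm:frac} with Lov\'asz's bound $\chi(G)\le(1+\ln\alpha(G))\chi_f(G)$~\cite{Lovasz}. But this multiplies two logarithmic losses, and so misses the conjectured order even for base graphs of polynomial size. In our second result the two losses add, and the one that depends on the number of vertices shrinks to about its square root.

\begin{theorem}\label{thm:order}
For every $\varepsilon>0$ there is a constant $C$ such that the following holds. If $G$ has $N\ge16$ vertices and chromatic number $k$, then a.a.s.
\[
\chi(\Gn)\ge\frac{k}{(2+\varepsilon)\ln k+C\sqrt{\ln N\,\ln\ln N}}.
\]
\end{theorem}

This improves on the first bound in~\eqref{eq:ALM} whenever $N=e^{o(k)}$. For smaller $N$ it confirms the conjecture, with the best possible constant.

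\begin{corollary}\label{cor:order}
If $G$ has chromatic number $k$ and $\exp(o(\ln^2k/\ln\ln k))$ vertices, then a.a.s.\ $\chi(\Gn)\ge(\frac12-o(1))\,k/\ln k$. Here both $o(\cdot)$ terms refer to $k\to\infty$.
\end{corollary}

Our third result reaches the same conclusion with no restriction on the number of vertices.

\begin{theorem}\label{thm:degree}
For all $\varepsilon>0$ and $A\ge1$ there is a $k_0$ such that the following holds. If $G$ has chromatic number $k\ge k_0$ and maximum degree at most $k^A$, then a.a.s.
\[
\chi(\Gn)\ge\frac{k}{(2+\varepsilon)\ln k}.
\]
\end{theorem}

There are related results for a different random model, in which each edge of an $N$-vertex graph $G$ is kept with probability $1/2$. There, Alon, Krivelevich and Sudakov~\cite{AKS} obtained the lower bound $\Omega(\chi(G)/\log N)$, and Mohar and Wu~\cite{MW} obtained $\Omega(\chi_f(G)/\log\chi_f(G))$.

Two ingredients of our proofs come from~\cite{ALM}. One is the first moment count of independent sets with prescribed densities in the fibres. The other is the observation that the base vertices over which a given colour is frequent induce a degenerate graph. We use a weighted version of this degeneracy, which lets each base vertex use nearly all the colours in its fibre.

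Section~\ref{sec:main} contains this weighted statement, the Key Lemma, and the proofs of Theorem~\ref{thm:frac} and Corollary~\ref{cor:indep}. Section~\ref{sec:rounding} turns such weights into proper colourings, and Section~\ref{sec:integral} deduces the remaining results. Some questions are collected in Section~\ref{sec:concluding}.

\section{Proof of the main theorem}\label{sec:main}

The \emph{density} of a set $I\subseteq V(\Gn)$ over $v\in V(G)$ is the proportion of the fibre over $v$ that lies in $I$.

\begin{keylem}
Fix a graph $G$ and a real number $\tau\in(0,1]$. A.a.s., every independent set $I$ of $\Gn$ has the following property. If $x_v$ denotes the density of $I$ over $v$, then the set $\{v:x_v\ge\tau\}$ has a linear order $\prec$ such that each of its vertices $v$ satisfies
\[
\sum_{u\prec v,\ uv\in E(G)}x_u\le2\ln(3/\tau).
\]
\end{keylem}

\begin{proof}
Consider a nonempty set $X\subseteq V(G)$, together with multiples $y_v\in[\tau,1]$ of $1/n$ for $v\in X$. Put $y=\sum_{v\in X}y_v$. Call this choice \emph{dense} if
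\[
\sum_{uv\in E(G[X])}y_uy_v\ge y\ln(3/\tau).
\]
Fix a dense choice. The number of sets with density $y_v$ over each $v\in X$, and density $0$ elsewhere, is
\[
\prod_{v\in X}\binom{n}{y_vn}\le\prod_{v\in X}(e/y_v)^{y_vn}\le(e/\tau)^{yn}.
\]
Fix such a set and an edge $uv$ of $G[X]$. The chosen vertices over $u$ are matched to a uniformly random set of $y_un$ vertices over $v$. This set misses the chosen vertices over $v$ with probability at most $(1-y_v)^{y_un}\le e^{-y_uy_vn}$. Distinct edges have independent matchings, so our set is independent with probability at most $(\tau/3)^{yn}$. Hence the dense choice is realised by an independent set with probability at most $(e/3)^{yn}\le(e/3)^{\tau n}$. There are at most $(n+1)^{|V(G)|}$ choices, so a.a.s.\ no dense choice is realised.

Assume this, let $I$ be independent, and let $X$ be any nonempty subset of $\{v:x_v\ge\tau\}$. The part of $I$ over $X$ is also independent, and therefore
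\[
\sum_{v\in X}x_v\sum_{u\in X,\ uv\in E(G)}x_u
=2\sum_{uv\in E(G[X])}x_ux_v
<2\ln(3/\tau)\sum_{v\in X}x_v.
\]
So for some $v\in X$, the inner sum on the left is less than $2\ln(3/\tau)$. Starting from the whole set, we place such a vertex last, delete it, and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The statement is trivial if $G$ has no edge, so assume $f:=\chi_f(G)\ge2$. Let $w$ be a nonnegative weighting of $V(G)$ with total weight $f$, in which every independent set has weight at most $1$. Put $\tau=2/f$ and $D=2\ln(3/\tau)$, and assume that $\Gn$ satisfies the conclusion of the Key Lemma.

Let $I$ be an independent set of $\Gn$ with densities $x_v$, and let $X=\{v:x_v\ge\tau\}$. Going through $X$ in the order $\prec$, give each $v$ a finite union of intervals $J_v\subseteq[0,D+1)$ of total length $x_v$, disjoint from the sets of its earlier neighbours. This is possible because those sets have total length at most $D$, and $x_v\le1$. For every point $t$, the set $\{v\in X:t\in J_v\}$ is independent in $G$, so it has weight at most $1$. Integrating over $t$ gives $\sum_{v\in X}w(v)x_v\le D+1$. The vertices outside $X$ contribute at most $\tau f=2$. Thus
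\begin{equation}\label{eq:weight}
\sum_{v\in V(G)}w(v)x_v\le2\ln(3f/2)+3\le2\ln f+4.
\end{equation}
Now give weight $w(v)/n$ to each vertex in the fibre over $v$. The total weight of $\Gn$ is $f$, and by~\eqref{eq:weight} every independent set has weight at most $2\ln f+4$. Hence $\chi_f(\Gn)\ge f/(2\ln f+4)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
The derivation of~\eqref{eq:weight} used only that $w$ has total weight $f\ge2$ and that independent sets have weight at most $1$. Apply it with $f=r$ and the constant weighting $w(v)=r/|V(G)|$.
\end{proof}

\section{Rounding lemmas}\label{sec:rounding}

The following definition records what the Key Lemma says about the classes of a $q$-colouring of $\Gn$.

\begin{definition}
Let $D,\sigma>0$. A \emph{$(q,D,\sigma)$-system} on a graph $H$ consists of a probability distribution $x_v$ on $[q]=\{1,\dots,q\}$ for each vertex $v$, and a linear order on $V_i:=\{v:x_v(i)>0\}$ for each $i\in[q]$, such that
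\[
x_v(i)\le\sigma\qquad\text{and}\qquad\sum_{u\in N_i^-(v)}x_u(i)\le D
\]
for all $i\in[q]$ and $v\in V_i$. Here $N_i^-(v)$ is the set of neighbours of $v$ that precede it in $V_i$.
\end{definition}

In each of the three lemmas below, we give every vertex $v$ a random \emph{label} $c(v)\in[q]$. If each label class induces a $K$-colourable graph, then pairing the label with a colour inside its class yields a proper $qK$-colouring.

We use the Lov\'asz Local Lemma in its symmetric form~\cite{AS}: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others, and $ep(d+1)\le1$, then with positive probability none of them occurs.

\begin{lemma}\label{lem:local}
Let $H$ have maximum degree at most $M-1$ and a $(q,D,\sigma)$-system. If $K$ is a positive integer with $(eD/K)^K\le1/(eM^2)$, then $\chi(H)\le qK$.
\end{lemma}

\begin{proof}
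Draw the labels independently, with $c(v)$ distributed as $x_v$. Call $v$ bad if at least $K$ vertices of $N^-_{c(v)}(v)$ have label $c(v)$. Given $c(v)=i$, a union bound over the $K$-subsets of $N_i^-(v)$ shows that this has probability at most $D^K/K!\le(eD/K)^K$. The event depends only on the labels of $v$ and its neighbours, and at most $M^2$ vertices lie within distance $2$ of $v$. By the Local Lemma there is a labelling without bad vertices. Each of its label classes can be coloured greedily with $K$ colours.
\end{proof}

The next lemma benefits from small $\sigma$. A vertex with many possible labels is in trouble only if most of them are crowded.

\begin{lemma}\label{lem:greedy}
If $H$ has at most $N$ vertices and a $(q,D,\sigma)$-system, then
\[
\chi(H)\le q\bigl(16D+2\sigma\ln(2N)+1\bigr).
\]
\end{lemma}

\begin{proof}
We first find one order that serves all labels. Write $\langle x_u,x_v\rangle=\sum_ix_u(i)x_v(i)$. For every nonempty $Y\subseteq V(H)$,
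\[
\sum_{uv\in E(H[Y])}\langle x_u,x_v\rangle
=\sum_{i\in[q]}\sum_{v\in Y\cap V_i}x_v(i)\sum_{u\in Y\cap N_i^-(v)}x_u(i)\le D|Y|.
\]
So for some $v\in Y$, the sum of $\langle x_u,x_v\rangle$ over its neighbours $u\in Y$ is at most $2D$. Repeatedly placing such a vertex last, we order $V(H)$ so that
\begin{equation}\label{eq:common}
\sum_{u\in N^-(v)}\langle x_u,x_v\rangle\le2D
\end{equation}
for every $v$, where $N^-(v)$ is the set of earlier neighbours of $v$.

Let $K=\lceil16D+2\sigma\ln(2N)\rceil$, and label the vertices in this order. A label is \emph{full} for $v$ if it appears at least $K$ times on $N^-(v)$. If the full labels have probability at most $1/2$ under $x_v$, draw $c(v)$ from $x_v$ conditioned on not being full. Otherwise say that $v$ \emph{fails}, and draw $c(v)$ from $x_v$. In both cases, whatever the earlier labels are, $c(v)=i$ has conditional probability at most $2x_v(i)$.

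Fix $v$ and put $W=\sum_{u\in N^-(v)}x_v(c(u))$. If $v$ fails, then $W>K/2$. Each term of $W$ lies in $[0,\sigma]$, and $e^z\le1+2z$ for $z\in[0,1]$. Therefore, given all labels before $u$, the expectation of $\exp(x_v(c(u))/\sigma)$ is at most $1+4\langle x_u,x_v\rangle/\sigma$. By~\eqref{eq:common} it follows that $\E e^{W/\sigma}\le e^{8D/\sigma}$, and Markov's inequality gives
\[
\Prob(v\text{ fails})\le e^{(8D-K/2)/\sigma}\le\frac1{2N}.
\]
So there is an outcome in which no vertex fails. In it, every vertex shares its label with fewer than $K$ earlier neighbours, and each label class is $K$-colourable.
\end{proof}

Neither lemma gives the right leading constant by itself. For that, we first colour part of the graph with about $qD$ colours, in such a way that $D$ becomes much smaller on the remainder.

We need one fact on negative association~\cite{DR}. Suppose that the labels are independent, and let $\xi_{u,j}$ be the indicator of $c(u)=j$. If, for each $j\in[q]$, the random variable $F_j$ is a nonnegative nondecreasing function of $(\xi_{u,j})_{u}$, then
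\begin{equation}\label{eq:NA}
\E\prod_{j\in[q]}F_j\le\prod_{j\in[q]}\E F_j.
\end{equation}

\begin{lemma}\label{lem:round}
For every $\delta\in(0,1)$ there is a constant $B$ with the following property. Let $M\ge\max\{2,q\}$, and let $H$ have maximum degree at most $M-1$ and a $(q,D,\sigma)$-system with $D\ge B(1+\sigma\ln M)$. Then there is a set $Y\subseteq V(H)$ such that
\[
\chi(H-Y)\le q\bigl((1+\delta)D+1\bigr),
\]
and the system restricts to a $(q,\delta D,\sigma)$-system on $H[Y]$.
\end{lemma}

\begin{proof}
Put $\theta=\delta^2/24$, and choose $B\ge14/(\theta\delta)$ so large that $e^{\theta-\delta^2B/12}\le\delta/2$.

Draw the labels independently, with $c(u)$ distributed as $x_u$. For $u\in V_j$, let $O_{u,j}$ be the event that more than $(1+\delta)D$ vertices of $N_j^-(u)$ have label $j$. The expected number of such vertices is at most $D$, so the Chernoff bound gives
\begin{equation}\label{eq:chernoff}
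\Prob(O_{u,j})\le e^{-\delta^2D/3}.
\end{equation}
Let $Y$ be the set of vertices $u$ for which $O_{u,c(u)}$ occurs. In $H-Y$, each label class can be coloured greedily with at most $(1+\delta)D+1$ colours. Thus the first conclusion holds for every outcome.

For the second, fix $i\in[q]$ and $v\in V_i$. Set $a_u=x_u(i)/\sigma$ for $u\in N_i^-(v)$, and $a_u=0$ for all other $u$. Then $0\le a_u\le1$ and $\sum_ua_u\le D/\sigma$. We must avoid the event
\[
\mathcal B_{v,i}=\Bigl\{\sum_{u\in Y}a_u>\delta D/\sigma\Bigr\}.
\]
To split this sum by label, define
\[
Z_j=\sum_{u\in V_j}a_u\,\xi_{u,j}\,\mathbf 1_{O_{u,j}}
\qquad\text{and}\qquad
S_j=\sum_{u\in V_j}a_u\,\xi_{u,j}.
\]
Then $\sum_{u\in Y}a_u=\sum_jZ_j$ and $Z_j\le S_j$. By independence, and since $x_u(j)\le\sigma$,
\begin{equation}\label{eq:S}
\E e^{2\theta S_j}\le\prod_u\bigl(1+4\theta a_ux_u(j)\bigr)\le e^{4\theta D}.
\end{equation}
Neither $O_{u,j}$ nor $S_j-a_u\xi_{u,j}$ depends on $c(u)$. So the Cauchy--Schwarz inequality, with~\eqref{eq:chernoff} and~\eqref{eq:S}, gives
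\[
\E\bigl[\xi_{u,j}\mathbf 1_{O_{u,j}}e^{\theta S_j}\bigr]
\le x_u(j)\,e^\theta\bigl(\Prob(O_{u,j})\,\E e^{2\theta S_j}\bigr)^{1/2}
\le x_u(j)\,e^{\theta-\delta^2D/12}
\le\frac\delta2\,x_u(j).
\]
As $e^z\le1+ze^z$ for $z\ge0$, we deduce that
\[
\E e^{\theta Z_j}\le1+\theta\,\E\bigl[Z_je^{\theta S_j}\bigr]
\le\exp\Bigl(\frac{\theta\delta}2\sum_ua_ux_u(j)\Bigr).
\]
Each $Z_j$ is a nondecreasing function of $(\xi_{u,j})_u$. By~\eqref{eq:NA} and $\sum_jx_u(j)=1$, the expectation of $\exp(\theta\sum_jZ_j)$ is therefore at most $\exp(\theta\delta D/(2\sigma))$. Markov's inequality now yields
\[
\Prob(\mathcal B_{v,i})\le\exp\Bigl(-\frac{\theta\delta D}{2\sigma}\Bigr)\le M^{-7}.
\]

The event $\mathcal B_{v,i}$ is determined by the labels within distance $2$ of $v$. So it is mutually independent of all events $\mathcal B_{v',i'}$ with $v'$ at distance more than $4$ from $v$. At most $qM^4\le M^5$ events remain, including $\mathcal B_{v,i}$ itself. Since $eM^{-2}\le1$, the Local Lemma provides an outcome in which no event $\mathcal B_{v,i}$ occurs.
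\end{proof}

\section{Proofs of the bounds in terms of the chromatic number}\label{sec:integral}

Both theorems start from the same decomposition of the base graph.

\begin{lemma}\label{lem:split}
Fix a graph $G$ with chromatic number $k$, and real numbers $s\ge1$ and $\delta\in(0,1/4]$. Put
\[
D=\frac{2\ln(3k/\delta)}{1-\delta}.
\]
Then a.a.s., with $q=\chi(\Gn)$, there is an induced subgraph $H$ of $G$ that has a $(q,D,2/s)$-system and satisfies
\[
k\le\chi(H)+q\bigl(2s\ln(3s)+1\bigr).
\]
\end{lemma}

\begin{proof}
Assume the conclusion of the Key Lemma for both $\tau=1/s$ and $\tau=\delta/k$. Take a proper $q$-colouring of $\Gn$, and let $p_v(i)$ be the density of colour $i$ over $v$.

For each $i$, the set $\{v:p_v(i)\ge1/s\}$ has an order in which every vertex has at most $2s\ln(3s)$ earlier neighbours. So the union of these $q$ sets can be properly coloured with at most $q(2s\ln(3s)+1)$ colours. Let $H$ be induced by the remaining vertices.

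For $v\in V(H)$, replace every value $p_v(i)<\delta/k$ by $0$, and rescale to obtain a probability distribution $x_v$. Since $q\le k$, we have removed a total of at most $\delta$. Thus $x_v(i)\le p_v(i)/(1-\delta)\le2/s$. The orders given by the Key Lemma for $\tau=\delta/k$, restricted to $V(H)$, complete the system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Choose $\delta\in(0,1/4]$ with $2(1+17\delta)/(1-\delta)\le2+\varepsilon$, and let $B$ be given by Lemma~\ref{lem:round}. In this proof, implicit constants depend only on $\varepsilon$. Put $s=\sqrt{\ln N/\ln\ln N}\ge1$ and $\sigma=2/s$, and take $q$, $D$ and $H$ from Lemma~\ref{lem:split}. Note that $q\le k\le N$.

If $D<B(1+\sigma\ln N)$, then Lemma~\ref{lem:greedy} gives $\chi(H)\le q\cdot O(1+\sigma\ln N)$. Otherwise, apply Lemma~\ref{lem:round} with $M=N$, and then apply Lemma~\ref{lem:greedy} to $H[Y]$. In either case,
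\[
\chi(H)\le q\bigl((1+17\delta)D+O(1+\sigma\ln N)\bigr).
\]
By the choice of $\delta$, we have $(1+17\delta)D\le(2+\varepsilon)\ln k+O(1)$. Both $1+\sigma\ln N$ and $s\ln(3s)$ are $O(\sqrt{\ln N\ln\ln N})$. Hence Lemma~\ref{lem:split} gives
\[
k\le q\Bigl((2+\varepsilon)\ln k+O\bigl(\sqrt{\ln N\ln\ln N}\bigr)\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
If $\ln N=o(\ln^2k/\ln\ln k)$, then $\ln\ln N\le2\ln\ln k$ for large $k$. So $\sqrt{\ln N\ln\ln N}=o(\ln k)$, and Theorem~\ref{thm:order} applies with arbitrarily small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $\eta=\varepsilon/3$, and choose $\delta\in(0,1/4]$ so small that
\[
\frac{2(1+\delta)}{1-\delta}\le2+\eta
\qquad\text{and}\qquad
\eta\ln\frac{\eta}{3e\delta}\ge2A+4.
\]
Let $B\ge1$ be given by Lemma~\ref{lem:round}. Put $M=k^{A+1}$, $s=2B(A+1)$ and $\sigma=2/s$, and take $q$, $D$ and $H$ from Lemma~\ref{lem:split}. For large $k$, the graph $H$ has maximum degree at most $M-1$, and
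\[
B(1+\sigma\ln M)=B+\ln k\le D\le3\ln k.
\]
So Lemma~\ref{lem:round} applies, and yields a set $Y$. With $K=\lceil\eta\ln k\rceil$, we have
\[
\Bigl(\frac{e\delta D}{K}\Bigr)^K\le\Bigl(\frac{3e\delta}{\eta}\Bigr)^{\eta\ln k}\le k^{-2A-4}\le\frac1{eM^2}.
\]
Therefore $\chi(H[Y])\le qK$ by Lemma~\ref{lem:local}. Adding up the colours used on $H-Y$, on $H[Y]$ and outside $H$, we obtain
\[
k\le q\bigl((1+\delta)D+K+2s\ln(3s)+2\bigr)\le q\bigl((2+2\eta)\ln k+O(1)\bigr),
\]
where the implicit constant depends only on $\varepsilon$ and $A$. For large $k$, the right-hand side is at most $q(2+\varepsilon)\ln k$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Our results prove the conjecture of Amit, Linial and Matou\v{s}ek for $k$-chromatic base graphs that have fractional chromatic number $\Omega(k)$, or maximum degree $k^{O(1)}$, or at most $\exp(O(\ln^2k/\ln\ln k))$ vertices. We make no claim about its validity for other base graphs. The following questions concern the limits of our bounds.

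\begin{enumerate}[label=\normalfont(\arabic*)]
\item Can the number of vertices in Theorem~\ref{thm:order} be replaced by the maximum degree? It enters the proof only through the union bound in Lemma~\ref{lem:greedy}. The Local Lemma does not apply directly there, because a label may depend on choices made arbitrarily far away.
\item What is the second-order term in Theorem~\ref{thm:frac}? With $f=\chi_f(G)$, can the denominator be lowered to $2\ln f-2\ln\ln f+O(1)$, as the first moment bound allows when $G$ is complete?
\end{enumerate}

\end{document}
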